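\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\C}{\mathbb{C}}

\title[A short proof of five-body finiteness]{A short proof of the finiteness of planar
five-body central configurations with positive masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that any five positive masses admit only finitely many planar central
configurations up to similarity, and that each of them is an isolated solution of the normalized
complex equations. The earlier proofs start from the sixteen diagrams of Albouy and Kaloshin and
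include computer calculations; the present one needs neither. At a suitable point of a hypothetical
curve of solutions, the rescaled bodies converge to one of three figures, and each figure is
excluded by hand.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider $n$ bodies with masses $m_i>0$ at distinct points $q_i$ of the plane, attracting one
another by Newton's law, and let $C$ be their center of mass. They form a \emph{central
configuration} when, for some multiplier $\lambda>0$,
\begin{equation}\label{eq:cc}
\sum_{j\ne i}m_j\frac{q_i-q_j}{|q_i-q_j|^3}=\lambda(q_i-C),\qquad i=1,\dots,n.
\end{equation}
These are the configurations that can rotate rigidly. The question of Chazy and Wintner
\cite{Chazy,Wintner}, which is the sixth problem on Smale's list \cite{Smale}, is whether given
positive masses always have finitely many of them up to similarity.

The case $n=3$ goes back to Euler and Lagrange, the collinear case is due to Moulton
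\cite{Moulton}, and the case $n=4$ to Hampton and Moeckel \cite{HM}. For $n=5$, Albouy and Kaloshin
\cite{AK} sorted the degenerations of complex solutions into sixteen diagrams and obtained
finiteness outside a set of masses of codimension two.

Three preprints of October 2026 remove the exceptional set. Tomar \cite{Tomar} balances the
valuations of the distances on a curve of solutions, using computer algebra and interval
arithmetic, and formalizes the proof in Lean. Chen and Tong \cite{CT} combine the product of all
mutual distances with local analyses of the diagrams, three of which are computer-assisted. Liu and
Liu \cite{LL} exclude eight diagrams with the help of a lower bound for the potential; one case rests
on a machine verification that four polynomials with 952 terms each have positive coefficients. All
three proofs take the classification of \cite{AK} as input. More recent preprints treat generic
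masses for all $n$ \cite{LLgeneric} and, with computer assistance, six positive masses \cite{Six}.

We give a self-contained proof of the five-body theorem in the strong form stated in
\cite[Theorem~1.2]{LL}. The complex variety $\mathcal V$ of normalized solutions (multiplier one,
center of mass at the origin, rotation fixed) and its physical points are defined in
Section~\ref{sec:equations}.

\begin{theorem}[Main theorem]\label{thm:main}
Let $m_1,\dots,m_5>0$. Every physical point of $\mathcal V$ is isolated in $\mathcal V$. In
particular, these masses have only finitely many planar central configurations up to similarity.
\end{theorem}

Suppose that a curve in $\mathcal V$ passes through a physical point. Its completion has a point
where some distance is infinite and the product of the ten distances does not vanish
(Section~\ref{sec:setup}). There we divide the positions by the largest distance and pass to the
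limit in isotropic coordinates. The key step, Lemma~\ref{lem:key}, uses the condition on the product
to show that each row and each column of the limiting figure is balanced by itself. Only three
figures of five points survive (Section~\ref{sec:figures}). They are excluded in
Sections~\ref{sec:rectangle}--\ref{sec:cross}, and Section~\ref{sec:end} concludes.

Several ideas are borrowed, and all are proved again here. The complex setting, the constancy of
the potential, the cancellation of dominant forces, and the use of torque to find mass relations come
from \cite{AK}. The product of all distances comes from \cite{CT}, where it is used after the
classification to dispose of two diagrams. The lower bound for the potential and its comparison with
limiting values come from \cite{LL}, as do the two alternatives in Section~\ref{sec:cross} and the
fourth-order obstruction in Section~\ref{sec:symmetric}. The main new step is to use the product
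first, so that Section~\ref{sec:figures} replaces the classification. In particular, the analysis of
Diagram~5 of \cite{AK}, which is the longest part of \cite{LL}, is not needed. Moreover,
Lemma~\ref{lem:masses} lets us treat Diagrams 6 and 8 together without any implicit-function
reduction, and Lemma~\ref{lem:triangle} settles the degenerate triangles by elementary inequalities.

\section{Basic setup}\label{sec:setup}

Multiplying the masses by $s>0$ and all lengths by $s^{1/3}$ preserves both \eqref{eq:cc} and the
complex equations below. We therefore assume that $m_1+\dots+m_5=1$. For a nonempty set $S$ of
bodies, put
\[
m_S=\sum_{i\in S}m_i,\qquad E(S)=\sum_{\substack{i<j\\ i,j\in S}}m_im_j,\qquad
u(S)=E(S)\,m_S^{-1/3},
\]
and let $E=E(\{1,\dots,5\})$. Whatever labeling is in force, we write
\[
A=\{1,2\},\qquad B=\{3,4\},\qquad T=\{3,4,5\}.
\]

\subsection{The complex equations}\label{sec:equations}

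A position is now a pair $q_i=(z_i,w_i)\in\C^2$, and each unordered pair of bodies has a
\emph{distance} $r_{ij}\in\C\setminus\{0\}$. A double index on a position or a coordinate denotes a
difference, as in $z_{ij}=z_i-z_j$. Set $\delta_{ij}=r_{ij}^{-3}$, $Z_{ij}=\delta_{ij}z_{ij}$ and
$W_{ij}=\delta_{ij}w_{ij}$. The equations are
\begin{equation}\label{eq:system}
r_{ij}^2=z_{ij}w_{ij},\qquad z_i=\sum_{j\ne i}m_jZ_{ij},\qquad w_i=\sum_{j\ne i}m_jW_{ij}.
\end{equation}
They are invariant under the exchange of $z$ and $w$, and under the rotations
$(z,w)\mapsto(sz,w/s)$. Let $\mathcal V$ be the affine variety defined by \eqref{eq:system} and the
gauge $z_{12}=w_{12}$. A point of $\mathcal V$ is \emph{physical} if $w_i=\bar z_i$ and $r_{ij}>0$
for all indices. Identifying the plane with $\C$, we see that every central configuration is similar
to the configuration $(z_1,\dots,z_5)$ of a physical point.

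We shall constantly use
\begin{equation}\label{eq:ZW}
Z_{ij}=\frac1{r_{ij}w_{ij}},\qquad W_{ij}=\frac1{r_{ij}z_{ij}}.
\end{equation}
Sum the equations with weights $m_i$ over a set $S$, and do the same with the relations
$\sum_{j\ne i}m_j(z_iW_{ij}-w_iZ_{ij})=0$. The pairs inside $S$ cancel, which leaves the force and
torque identities
\begin{gather}
\sum_{i\in S}m_iq_i=\sum_{i\in S,\ j\notin S}m_im_j\,(Z_{ij},W_{ij}),\label{eq:force}\\
\sum_{i\in S,\ j\notin S}\frac{m_im_j}{r_{ij}}
\Bigl(\frac{z_i}{z_{ij}}-\frac{w_i}{w_{ij}}\Bigr)=0.\label{eq:torque}
\end{gather}
In particular $\sum_{i=1}^5m_iq_i=0$. The potential and the moments of inertia are
\begin{gather*}
U=\sum_{i<j}\frac{m_im_j}{r_{ij}},\qquad I=\sum_im_iz_iw_i=\sum_{i<j}m_im_jr_{ij}^2,\\
I_S=\frac1{m_S}\sum_{\substack{i<j\\ i,j\in S}}m_im_jr_{ij}^2
=\sum_{i\in S}m_iz_iw_i-\frac1{m_S}\Bigl(\sum_{i\in S}m_iz_i\Bigr)\Bigl(\sum_{i\in S}m_iw_i\Bigr).
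\end{gather*}

\subsection{The lower bound for the potential}

\begin{lemma}\label{lem:constant}
On an irreducible curve in $\mathcal V$ through a physical point, $U$ and $I$ are equal to one real
constant $U_0\ge E$.
\end{lemma}

\begin{proof}
By \eqref{eq:system} and \eqref{eq:ZW}, $I=\sum_{i<j}m_im_jZ_{ij}w_{ij}=U$. In the same way, along
the curve,
\[
dI=\sum_{i<j}m_im_j(Z_{ij}\,dw_{ij}+W_{ij}\,dz_{ij})=-2\,dU.
\]
Hence $U$ is constant. At the physical point, $3U=\sum_{i<j}m_im_j(2/r_{ij}+r_{ij}^2)\ge3E$, because
$2/r+r^2\ge3$ for $r>0$.
\end{proof}

The inequality $s^{1/3}\le1+(s-1)/3$, taken at $s=1/m_S$, gives
\begin{equation}\label{eq:tangent}
u(S)\le E(S)+\frac{E(S)}{3m_S}(1-m_S).
\end{equation}
Since $E(S)\le m_S^2/2$ and $E=E(A)+E(T)+m_Am_T$, it follows that
\begin{equation}\label{eq:split}
u(A)+u(T)\le E(A)+E(T)+\tfrac13m_Am_T<E.
\end{equation}

\subsection{Singular germs and asymptotic conventions}

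We work with germs of meromorphic functions of $t$ at $t=0$. As in \cite{AK}, $f\preceq g$ means
$f=O(g)$, $f\prec g$ means $f=o(g)$, $f\approx g$ means $f\preceq g\preceq f$, and $f\sim g$ means
$f/g\to1$. For any two nonzero germs, exactly one of $f\prec g$, $f\approx g$, $f\succ g$ holds. A
bounded germ $f$ has a limit, denoted by $f^0$. Estimates for vectors are meant componentwise.

\begin{lemma}\label{lem:germ}
Suppose that a physical point of $\mathcal V$ is not isolated. Then \eqref{eq:system} has a solution
in meromorphic germs with the following properties:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $U=I=U_0$ is a real constant, and $U_0\ge E$;
\item $P:=\prod_{i<j}r_{ij}\succeq1$;
\item for some germ $R\to\infty$, the limits $\hat q_i=(\hat z_i,\hat w_i)=\lim q_i/R$ exist, some
$\hat z_i$ is nonzero, and some $\hat w_i$ is nonzero.
\end{enumerate}
\end{lemma}

\begin{proof}
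The point lies on an irreducible curve $X\subset\mathcal V$, and (i) holds on $X$. Some distance is
nonconstant on $X$. Indeed, the relations
\[
z_{12}^2=r_{12}^2,\qquad z_{1k}w_{1k}=r_{1k}^2,\qquad
z_{12}(z_{1k}+w_{1k})=r_{12}^2+r_{1k}^2-r_{2k}^2\qquad(k\in T)
\]
leave finitely many centered configurations with given distances. On the smooth projective model of
$X$, choose a pole of $P$ if $P$ is nonconstant, and a pole of some distance otherwise. Let $t$ be a
local parameter there. In both cases (ii) holds and some distance tends to infinity.

Call two bodies $z$-close if their $z$-difference is negligible compared with the largest
$z$-difference, and define $w$-close likewise. Each of these equivalence relations has at least two
classes. Take two bodies that are not $z$-close. If they are $w$-close, take a third body outside
their $w$-class; it fails to be $z$-close to one of the two. So some pair $ij$ is close in neither
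sense. Drop the gauge and rotate by $s=r_{ij}/z_{ij}$, so that $z_{ij}=w_{ij}=r_{ij}=:R$. All
coordinate differences and all distances are now $O(R)$. Hence $R\to\infty$ and
$q_k=\sum_lm_lq_{kl}\preceq R$. Since $\hat q_i-\hat q_j=(1,1)$, (iii) follows.
\end{proof}

We call such a solution a \emph{singular germ}, and we fix one until the end of
Section~\ref{sec:cross}. We are free to relabel the bodies and to exchange $z$ and $w$.

\section{The three limiting figures}\label{sec:figures}

A \emph{row} is a maximal set of bodies with the same $\hat w_i$, and a \emph{column} is a maximal
set with the same $\hat z_i$. Every distance is $O(R)$. A pair is \emph{far} if $r_{ij}\approx R$,
that is, if its bodies share neither a row nor a column. For a far pair,
$Z_{ij}\approx W_{ij}\approx R^{-2}$. More generally, $r_{ij}\succ1$ implies
$Z_{ij},W_{ij}\prec R$.

\subsection{Forces between different rows or columns}

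\begin{lemma}\label{lem:pair}
Suppose that $z_{12}\approx R$ and that the six pairs joining $A$ to $T$ are far. Then the centers
of mass of $A$ and $T$ are $O(R^{-2})$, $r_{12}\approx1$, and $I_T$ has a finite limit with
$|I_T^0|>u(T)$. In particular, the three distances in $T$ do not all tend to zero.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq:force}, and it gives $U_0=I_A+I_T+o(1)$. Subtracting the
$z$-equations of bodies 1 and 2 gives $z_{12}=m_A\delta_{12}z_{12}+O(R^{-2})$. Thus
$r_{12}^3\to m_A$ and $|I_A^0|=u(A)$. By \eqref{eq:split}, $|I_T^0|\ge E-u(A)>u(T)$.
\end{proof}

\begin{lemma}\label{lem:key}
If $i$ and $j$ lie in different rows, then $Z_{ij}\prec R$. If they lie in different columns, then
$W_{ij}\prec R$.
\end{lemma}

\begin{proof}
By symmetry, it is enough to refute $w_{34}\approx R$ and $Z_{34}\succeq R$. By \eqref{eq:ZW} these
give $r_{34}\preceq R^{-2}$, and so $W_{34}\succeq R^7$. Call a pair \emph{strong} if
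$W_{kl}\succeq R^7$. A strong pair has $r_{kl}^3=w_{kl}/W_{kl}\preceq R^{-6}$. By \eqref{eq:force},
no set of bodies is joined to its complement by exactly one strong pair. Hence $34$ lies on a cycle
of strong pairs. If the cycle has length $\ell$, then
\[
1\preceq P\preceq R^{-2\ell}R^{10-\ell}.
\]
Therefore $\ell=3$, and we may take the cycle to be $T$. The product of the seven distances that
involve body 1 or body 2 is then $\succeq R^6$. Consequently,
\begin{equation}\label{eq:seven}
\text{if one of these seven is bounded, it is $\approx1$ and the other six are $\approx R$.}
\end{equation}
At least two pairs in $T$ have $w_{kl}\approx R$, and for them $z_{kl}=r_{kl}^2/w_{kl}\to0$. Thus
$\hat z_3=\hat z_4=\hat z_5$.

Suppose that $\hat z_3\ne0$. By \eqref{eq:force}, $Z_{ij}\succeq R$ for some $i\in A$ and $j\in T$.
Then $r_{ij}$ is bounded, so \eqref{eq:seven} gives $r_{ij}\approx1$, whence $z_{ij}\approx R$ and
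$W_{ij}\approx R^{-1}$. The other six pairs are far. The $w$-equations of bodies 1 and 2 now give
$w_1,w_2\prec R$, although the pair $12$ is far.

Suppose that $\hat z_3=0$. Then $m_1\hat z_1+m_2\hat z_2=0$, so $\hat z_1$ and $\hat z_2$ are nonzero
and distinct. By their $z$-equations, bodies 1 and 2 are each at a bounded distance from some body.
By \eqref{eq:seven} this distance is $r_{12}$, and the other six pairs are far. As the distances in
$T$ tend to zero, this contradicts Lemma~\ref{lem:pair}.
\end{proof}

For every column $S$, Lemma~\ref{lem:key} and \eqref{eq:force} yield
\begin{equation}\label{eq:column}
w_i=\sum_{j\in S\setminus\{i\}}m_jW_{ij}+o(R)\quad(i\in S),\qquad\sum_{i\in S}m_i\hat w_i=0.
\end{equation}
This statement and the next lemma also hold for rows, with $z$ and $w$ exchanged.

\begin{lemma}\label{lem:column}
Let $S$ be a column.
\begin{enumerate}[label=\textup{(\alph*)}]
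\item If $S=\{i,j\}$ and $\hat q_i\ne\hat q_j$, then $r_{ij}^3\to m_i+m_j$.
\item If $S=\{i,j,k\}$ and $\hat q_i=\hat q_j\ne\hat q_k$, then $r_{ij}\prec1$,
$r_{ij}\prec r_{ik}$ and $r_{ij}\prec r_{jk}$.
\item If $S=\{i,j,k\}$ and the three limits are distinct, then either
$r_{ij}\approx r_{ik}\approx r_{jk}\preceq1$ or, for some ordering of $S$, $\hat w_k=0$ and
$r_{ik}\approx r_{jk}\succ r_{ij}\approx1$.
\end{enumerate}
\end{lemma}

\begin{proof}
All equations quoted here are those of \eqref{eq:column}. For (a), subtract the equations of $i$
and $j$.

In (b), $\hat w_j$ and $\hat w_k$ are nonzero. Assume that $r_{ik}\preceq r_{jk}$. The equation of
$k$ shows that $r_{ik}\preceq1$. If $r_{jk}\approx r_{ik}$, then
$r_{ij}^2=w_{ij}(z_{ik}-z_{jk})\prec r_{ik}^2$, as required. Otherwise $W_{jk}\prec W_{ik}$, and the
equation of $k$ gives $r_{ik}\approx1\prec r_{jk}$. The equation of $j$ then gives
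$W_{ij}\approx R\succ w_{ij}$, so $r_{ij}\prec1$.

In (c), assume that $r_{ij}\preceq r_{ik}\preceq r_{jk}$. The three $w$-differences are $\approx R$
and $z_{jk}=z_{ik}-z_{ij}$, so $r_{jk}\approx r_{ik}$. Some $\hat w$ in the column is nonzero, so
$r_{ij}\preceq1$. It remains to consider $r_{ij}\prec r_{ik}$. Then $W_{ik}\prec W_{ij}$, and the
equation of $i$ gives $W_{ij}\preceq R$. Hence $r_{ij}\approx1\prec r_{ik}$, and the equation of $k$
gives $\hat w_k=0$.
\end{proof}

\subsection{Classification}

\begin{proposition}\label{prop:figures}
The five points $\hat q_i$ are distinct. Up to relabeling and the exchange of $z$ and $w$, they form
one of the following figures.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \emph{Rectangle.} The rows are $\{1,2\},\{3,4\},\{5\}$ and the columns are
$\{1,4\},\{2,3\},\{5\}$.
\item \emph{Butterfly.} $\hat w_1=\hat w_2=0$, $\hat z_3=\hat z_4=0$, and $\hat q_5=0$.
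\item \emph{Cross.} $\hat w_1=\hat w_2=0$, $\hat z_3=\hat z_4=\hat z_5=0$, and no $\hat q_i$ is zero.
\end{enumerate}
\end{proposition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.9]
\foreach \s in {0,5,10}{\draw[gray] (\s-1.7,0)--(\s+1.7,0) (\s,-1.4)--(\s,1.6);}
\foreach \x/\y/\n in {-1/.8/1,1/.8/2,1/-.8/3,-1/-.8/4,0/0/5,
  4/0/1,6/0/2,5/1/3,5/-1/4,5/0/5,
  9/0/1,11/0/2,10/1.2/3,10/.5/4,10/-1/5}
  {\fill (\x,\y) circle (2.3pt) node[above right]{\small$\n$};}
\node at (0,-1.9){Rectangle};\node at (5,-1.9){Butterfly};\node at (10,-1.9){Cross};
\end{tikzpicture}
\caption{The three figures, drawn schematically with $\hat z$ horizontal and $\hat w$ vertical.}
\end{figure}

\begin{proof}
By \eqref{eq:column}, a column containing a point with $\hat w\ne0$ contains a different point with
$\hat w\ne0$. The same holds for rows and $\hat z$.

Suppose that some point lies off both axes. Each such point has another in its row and another in its
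column. These points therefore occupy at least two rows, and three rows would require six bodies. The
same is true of columns, so they are the four corners of a rectangle. If the fifth body is not at a
corner, it is alone on an axis, and hence at the origin.

If all points lie on the axes, each axis carries two distinct nonzero points. The fifth body is at the
origin, at a new nonzero point of an axis, or at one of these four points.

It remains to rule out two bodies at the same point. In both of the resulting figures, every row and
column has at most three bodies, and those with three contain the coincident pair. By
Lemma~\ref{lem:column}(a) and (b), the distance of that pair tends to zero and is negligible compared
with each of the other nine. Then $U\to\infty$, a contradiction.
\end{proof}

\section{The exclusion of the rectangle}\label{sec:rectangle}

\begin{proposition}\label{prop:rectangle}
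The figure of a singular germ is not a rectangle.
\end{proposition}

\begin{proof}
The two long rows give $m_1\hat z_1+m_2\hat z_2=0=m_4\hat z_1+m_3\hat z_2$, so $m_1m_3=m_2m_4$. It
follows that $m_1m_2(m_3+m_4)=(m_1+m_2)m_1m_3$, and \eqref{eq:tangent} gives
\[
u(\{1,2\})\le m_1m_2+\tfrac13(m_1m_3+m_1m_5).
\]
This inequality persists under cyclic permutations of $1,2,3,4$. By Lemma~\ref{lem:column}(a),
$|m_im_j/r_{ij}|\to u(\{i,j\})$ on each of the four sides, and the other six pairs are far. Hence
\[
U_0\le m_1m_2+m_2m_3+m_3m_4+m_4m_1+\tfrac23(m_1m_3+m_2m_4)+\tfrac13m_5(1-m_5)<E,
\]
which contradicts $U_0\ge E$.
\end{proof}

\section{The exclusion of the butterfly}\label{sec:butterfly}

\begin{proposition}\label{prop:butterfly}
The figure of a singular germ is not a butterfly.
\end{proposition}

Assume that it is. The \emph{wings} are the row $\{1,2,5\}$ and the column $\{3,4,5\}$. Exchanging
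the wings together with $z$ and $w$ is a symmetry of the situation. The four pairs joining $A$ to $B$
are far, and by \eqref{eq:column},
\begin{equation}\label{eq:ratios}
\frac{z_1}{z_2}\to-\frac{m_2}{m_1},\qquad\frac{w_3}{w_4}\to-\frac{m_4}{m_3},\qquad
r_{ij}^2\sim-z_iw_j\quad(i\in A,\ j\in B).
\end{equation}

\subsection{The sizes of the wings}

We first show that $r_{12}\approx r_{15}\approx r_{25}\preceq1$. Otherwise
Lemma~\ref{lem:column}(c) gives $1\approx r_{12}\prec r_{15}\approx r_{25}\prec R$. For $i\in A$,
every $W_{ij}$ is then $O(R^{-1})$ by \eqref{eq:ZW}, so $w_i\preceq R^{-1}\prec w_{i5}$. Thus every
bracket in \eqref{eq:torque}, with $S=A$, tends to 1, and we get $r_{15}/r_{25}\to-m_1/m_2$. But
$r_{i5}^2\sim-z_iw_5$, so $(r_{15}/r_{25})^2\to-m_2/m_1<0$. This contradiction proves the claim. By
symmetry, $r_{34}\approx r_{35}\approx r_{45}\preceq1$.

For $i\in A$ we now have $w_{i5}\approx r_{12}^2/R$, and $w_i\preceq(r_{12}R)^{-1}$ by
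\eqref{eq:system} and \eqref{eq:ZW}. Hence $w_5\preceq(r_{12}R)^{-1}$, and likewise
$z_5\preceq(r_{34}R)^{-1}$. Since $(r_{12}r_{34})^3R^4\approx P\succeq1$, we obtain
$(z_5w_5)^3\preceq R^{-2}$. Therefore
\begin{equation}\label{eq:wingI}
U_0=I=\sum_{i=1}^4m_ir_{i5}^2-z_5w_5=\sum_{i=1}^4m_ir_{i5}^2+o(1).
\end{equation}
As $U_0\ne0$, the wings do not both collapse, and we may assume that $r_{34}\approx1$. Put
\[
\rho=r_{12},\qquad a=(a_z,a_w)=m_1q_{15}+m_2q_{25},\qquad b=(b_z,b_w)=m_3q_{35}+m_4q_{45}.
\]
Since $a+b=-q_5$ and $z_{35}\approx z_{45}\approx R^{-1}$, we have
\begin{equation}\label{eq:sizes}
z_5,\ b_z,\ a_z\preceq R^{-1},\qquad a_w\preceq\rho^2R^{-1},\qquad w_5\preceq(\rho R)^{-1},
\qquad b_w\prec R.
\end{equation}

\subsection{Equality of the outer masses}

For $i\in A$ let $f_i=\sum_{j\in B}m_j(Z_{ij},W_{ij})$, and for $j\in B$ let
$f_j=\sum_{i\in A}m_i(Z_{ji},W_{ji})$. These vectors are $O(R^{-2})$. In the equation of body $i$, the
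terms coming from its own wing add up to $q_i-f_i$.

Let $U_{125}$ be the sum of the three terms of $U$ inside the first wing, and let $D=t\,d/dt$.
Repeating the two computations of Lemma~\ref{lem:constant} for this wing, with positions measured from
body 5, gives
\begin{gather}
U_{125}=\sum_{i\in A}m_i(z_i-f_{i,z})w_{i5}=\sum_{i\in A}m_i(w_i-f_{i,w})z_{i5},\label{eq:virial}\\
-2DU_{125}=\sum_{i\in A}m_i(z_i-f_{i,z})Dw_{i5}+\sum_{i\in A}m_i(w_i-f_{i,w})Dz_{i5}.
\label{eq:energy}
\end{gather}
The equality of the two sums in \eqref{eq:virial} can be rewritten as
\begin{equation}\label{eq:torque5}
w_5a_z-z_5a_w=\sum_{i\in A,\ j\in B}m_im_j\tau_{ij},\qquad
\tau_{ij}:=\delta_{ij}(z_{j5}w_{i5}-z_{i5}w_{j5})\sim\frac1{r_{ij}}.
\end{equation}

\begin{lemma}\label{lem:masses}
We have $m_1=m_2$, $m_3=m_4$, $r_{24}\sim-r_{13}$, $r_{23}\sim-r_{14}$ and
$r_{13}/r_{14}\to\pm\ii$.
\end{lemma}

\begin{proof}
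Let $V=\sum_{i\in A,\,j\in B}m_im_j/r_{ij}$. We claim that $V\prec R^{-1}$. Otherwise
$V\approx R^{-1}$. Then \eqref{eq:sizes} and \eqref{eq:torque5} give $w_5a_z\sim V$, and since
$w_5a_z\preceq(\rho R^2)^{-1}$ we get $\rho\preceq R^{-1}$.

For a nonzero germ $g$, the ratio $Dg/g$ tends to the order of $g$ at $t=0$; in particular
$Dg\preceq g$. Let $\nu$ be the order of $R$. The first sum in \eqref{eq:virial} shows that
$U_{125}\preceq\rho^2$. Hence the left side and the first sum of \eqref{eq:energy} are $O(\rho^2)$. In
the second sum, use $w_i=w_5+O(\rho^2/R)$ and $W_{ij}Dz_{i5}\sim\nu/r_{ij}$ for $j\in B$. The result is
\[
w_5\,Da_z=\nu V+o(R^{-1})+O(\rho^2)\sim\nu V.
\]
Thus $Da_z/a_z\to\nu$, that is, $a_z\approx R$. This contradicts \eqref{eq:sizes} and proves the claim.

Therefore
\[
r_{13}V=\Bigl(m_1m_3+m_2m_4\frac{r_{13}}{r_{24}}\Bigr)
+\frac{r_{13}}{r_{14}}\Bigl(m_1m_4+m_2m_3\frac{r_{14}}{r_{23}}\Bigr)\longrightarrow0.
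\]
By \eqref{eq:ratios},
\[
\Bigl(\frac{r_{13}}{r_{24}}\Bigr)^2\to\frac{m_2m_4}{m_1m_3},\qquad
\Bigl(\frac{r_{14}}{r_{23}}\Bigr)^2\to\frac{m_2m_3}{m_1m_4},\qquad
\Bigl(\frac{r_{13}}{r_{14}}\Bigr)^2\to-\frac{m_4}{m_3}.
\]
The two brackets in $r_{13}V$ thus have real limits, while $r_{13}/r_{14}$ has a nonzero imaginary
limit. So both brackets tend to zero. This gives $(m_1m_3)^3=(m_2m_4)^3$ and
$(m_1m_4)^3=(m_2m_3)^3$, and all the assertions follow.
\end{proof}

\subsection{The limiting wings}

Since $m_1=m_2$, the equations of bodies 1 and 2 take the exact form
\begin{equation}\label{eq:wing}
\lambda_iq_{i5}=f_i-q_5-\delta_{12}a,\qquad
\lambda_i:=1-2m_1\delta_{12}-m_5\delta_{i5}\qquad(i\in A).
\end{equation}
Bodies 3 and 4 satisfy the same equations with $m_3,\delta_{34},b$ in place of $m_1,\delta_{12},a$.

\begin{lemma}\label{lem:symmetric}
We have $\rho\approx1$, $r_{15}\sim r_{25}$ and $r_{35}\sim r_{45}$.
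\end{lemma}

\begin{proof}
The $z$-component of \eqref{eq:wing} gives $\lambda_i\prec\delta_{12}$. So $\delta_{15}/\delta_{12}$
and $\delta_{25}/\delta_{12}$ have a common limit $k_A\ne0$, and
\[
(r_{12}^0)^3=2m_1+k_Am_5.
\]
In particular $\omega=\lim r_{25}/r_{15}$ is a cube root of unity. We also have the identity
$r_{12}^2=2r_{15}^2+2r_{25}^2-a_za_w/m_1^2$, in which $a_za_w\prec\rho^2$. Hence
$k_A^2=8(1+\omega^2)^3$, which equals $64$ if $\omega=1$ and $-8$ otherwise. Since $b_w\prec R$ and
$b_zb_w\prec1$, the same reasoning applies to the other wing and defines $k_B$. Now \eqref{eq:wingI}
becomes
\[
U_0=J_A+J_B,\qquad J_A=\tfrac12m_1(r_{12}^0)^2,\qquad J_B=\tfrac12m_3(r_{34}^0)^2.
\]
On the other hand, $E=m_1s_A+m_3s_B$, where
\[
s_A=m_1+2m_3+2m_5>\tfrac12,\qquad s_B=m_3+2m_1+2m_5>\tfrac12.
\]

If $\rho\prec1$, then $J_A=0$ and $k_A=-2m_1/m_5$. Being real and negative, $k_A$ equals $-8$, so
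$m_1=4m_5$. Then $|r_{34}^0|^3\le2m_3+8m_5=2m_3+2m_1<1$, and $U_0<m_3/2<E$. Hence $\rho\approx1$, and
the two wings again play symmetric roles.

Suppose that $k_A^2=-8$. Then $|r_{12}^0|^6=4m_1^2+8m_5^2<(2s_A)^2<(2s_A)^3$, so $|J_A|<m_1s_A$.
Moreover $J_A^3$ is a positive multiple of $(2m_1+k_Am_5)^2$ and is not real. As $U_0$ is real, $J_B$
is not real. If $k_B^2=64$, then $J_B^3>0$ and therefore $\operatorname{Re}J_B<0$. If $k_B^2=-8$, then
$|J_B|<m_3s_B$. In both cases $U_0<E$, which is impossible. Thus $\omega=1$, and the same holds for
the other wing.
\end{proof}

\subsection{The torque at fourth order}\label{sec:symmetric}

\begin{proof}[Proof of Proposition~\ref{prop:butterfly}]
We show that the two sides of \eqref{eq:torque5} have opposite leading terms.

By \eqref{eq:sizes}, the $z$-component of \eqref{eq:wing} now gives
$\lambda_1,\lambda_2\preceq R^{-2}$. Since $\lambda_1-\lambda_2=m_5(\delta_{25}-\delta_{15})$ and
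$r_{15}\sim r_{25}$, it follows that $r_{25}=r_{15}+O(R^{-2})$. Also
$z_{25}=-z_{15}(1+O(R^{-2}))$, because $a_z\preceq R^{-1}$. Hence
\[
a_w=m_1\Bigl(\frac{r_{15}^2}{z_{15}}+\frac{r_{25}^2}{z_{25}}\Bigr)\preceq R^{-3},
\]
and the $w$-component of \eqref{eq:wing} gives $w_5=f_{1,w}+O(R^{-3})$. By symmetry,
$r_{45}=r_{35}+O(R^{-2})$, $b_z\preceq R^{-3}$ and $z_5=f_{3,z}+O(R^{-3})$.

Put $p_\pm=1/r_{13}\pm1/r_{14}$. By Lemma~\ref{lem:masses}, $p_\pm\approx R^{-1}$. Evaluating
$f_{1,w}$ and $f_{3,z}$ by \eqref{eq:ZW}, and using $a+b=-q_5$, we find
\begin{equation}\label{eq:leading}
-b_w\sim w_5\sim\frac{m_3p_+}{z_1},\qquad-a_z\sim z_5\sim\frac{m_1p_-}{w_3}.
\end{equation}
As $z_5a_w\preceq R^{-5}$, the left side of \eqref{eq:torque5} satisfies
\begin{equation}\label{eq:left}
w_5a_z-z_5a_w\sim m_1m_3\frac{p_+p_-}{r_{13}^2}\approx R^{-4}.
\end{equation}

For the right side, set $\alpha=a_z/(m_1z_{15})$ and $\beta=b_w/(m_3w_{35})$. Then
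\[
z_{25}=-(1-\alpha)z_{15},\qquad w_{45}=-(1-\beta)w_{35},\qquad
\alpha\sim\frac{p_-}{r_{13}^2},\qquad\beta\sim\frac{p_+}{r_{13}^2},
\]
by \eqref{eq:leading}; in particular $\alpha\approx\beta\approx R^{-3}$. For $i\in A$ and $j\in B$ put
$h_{ij}=-z_{i5}w_{j5}\approx R^2$. Since $z_{j5}w_{i5}\approx R^{-2}$,
\[
r_{ij}^2=h_{ij}+r_{15}^2+r_{35}^2+O(R^{-2}),\qquad
\tau_{ij}=\frac{h_{ij}}{r_{ij}^3}\bigl(1+O(R^{-4})\bigr).
\]
Thus $h_{24}/h_{13}$ and $r_{24}^2/r_{13}^2$ both equal $1-(\alpha+\beta)+O(R^{-4})$. Similarly,
$h_{23}/h_{14}$ and $r_{23}^2/r_{14}^2$ both equal $1-(\alpha-\beta)+O(R^{-4})$. With the signs of
Lemma~\ref{lem:masses}, this gives
\[
\frac{\tau_{24}}{\tau_{13}}=-1-\frac{\alpha+\beta}2+O(R^{-4}),\qquad
\frac{\tau_{23}}{\tau_{14}}=-1-\frac{\alpha-\beta}2+O(R^{-4}).
\]
The right side of \eqref{eq:torque5} is therefore
\[
-\frac{m_1m_3}2(\alpha p_++\beta p_-)+o(R^{-4})\sim-m_1m_3\frac{p_+p_-}{r_{13}^2},
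\]
in contradiction with \eqref{eq:left}.
\end{proof}

\section{The exclusion of the cross}\label{sec:cross}

\begin{proposition}\label{prop:cross}
The figure of a singular germ is not a cross.
\end{proposition}

For a cross, Lemma~\ref{lem:pair} gives $|I_T^0|>u(T)$, and we shall prove the reverse inequality. In
this section $j,k,l$ range over $T$. Given three distances $r_{jk}$, let $L$ be the operator on $\C^T$
defined by
\[
(L\xi)_j=\sum_{k\ne j}m_k\delta_{jk}(\xi_j-\xi_k).
\]

\subsection{Two special collinear triangles}

\begin{lemma}\label{lem:triangle}
Let $y_3,y_4,y_5$ be distinct complex numbers with $\sum m_jy_j=0$, and put $N=\sum m_jy_j^2$. Suppose
that $r_{jk}^2=\mu y_{jk}^2$ for some $\mu\ne0$, and that $Ly=y$. Then $|\mu N|<u(T)$ in each of the
following cases:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the $y_j$ have the same modulus, and two of them have the same cube;
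\item $L$ has rank one.
\end{enumerate}
\end{lemma}

\begin{proof}
We may permute $T$, conjugate all the data, or replace $(y,\mu)$ by $(cy,\mu/c^2)$. For each cyclic
permutation $(j,k,l)$ of $(3,4,5)$ put $d_l=y_{jk}$. Then $r_{jk}=\pm\sqrt\mu\,d_l$, and
$\sum d_l=\sum y_ld_l=0$.

(a) The equation $Ly=y$ reads $\sum_{k\ne j}m_k(\delta_{jk}-1/m_T)y_{jk}=0$. It says that
$(\delta_{jk}-1/m_T)d_l/m_l$ does not depend on $l$. Multiplying by $m_ly_l$ and summing gives
$\sum\pm y_l/d_l^2=0$.

We may assume that $y_3=e^{2\pi\ii/3}$, $y_4=e^{-2\pi\ii/3}$ and $y_5=e^{\ii\theta}$ with
$0\le\theta\le\pi$. Since $\sum m_jy_j=0$ with positive masses, $\theta<\pi/3$. On the unit circle
$d_l^2=-y_jy_k|d_l|^2$, so $\sum\pm y_l^2/|d_l|^2=0$. Divide by $y_3^2$ and take imaginary parts. As
$|d_5|^2=3$, we get
\[
\frac{\sqrt3/2}{|d_4|^2}=\frac{|\sin(2\theta+2\pi/3)|}{3}.
\]
For $0<\theta<\pi/3$ this is impossible, because then $|d_4|^2<3$ and
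$|\sin(2\theta+2\pi/3)|<\sqrt3/2$. Hence $\theta=0$. Then $y_j^2=\bar y_j$ for all $j$, and $N=0$.

(b) The image of $L$ is spanned by $y$, and the matrix $(m_jL_{jk})$ is symmetric. So
$L_{jk}=c\,m_ky_jy_k$, and $Ly=y$ gives $cN=1$. Thus $r_{jk}^3=-N/(y_jy_k)$. It follows that $y$ is
proportional to $(\sigma_ld_l^3)_l$ for some signs $\sigma_l$, and hence that $\sum\sigma_ld_l^4=0$. We
may assume that $\sigma_3=\sigma_4=1$. Since $d_5=-d_3-d_4$,
\[
d_3^4+d_4^4+d_5^4=2(d_3^2+d_3d_4+d_4^2)^2,\qquad
d_3^4+d_4^4-d_5^4=2d_3d_4(d_3d_4-2d_5^2).
\]
If $\sigma_5=1$, then $d_3^3=d_4^3$ and $y_3=y_4$, which is excluded. So $\sigma_5=-1$, and
$-d_3/d_5$ and $-d_4/d_5$ are the roots $\gamma,\bar\gamma$ of $\gamma^2-\gamma+2=0$. As
$\gamma^3=-2-\gamma$, we may take $y=(-2-\gamma,-2-\bar\gamma,1)$. The relation $\sum m_jy_j=0$ then
forces $m_4=m_3$ and $m_5=5m_3$. We compute $y_3y_4=8$, $d_5^2=-7$ and $N=14m_3$, whence
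$r_{34}^3=-m_T/4$ and $\mu N=-2m_3r_{34}^2$. Therefore
\[
|\mu N|=2m_3(m_T/4)^{2/3}<m_3m_T^{2/3}<\tfrac{11}7m_3m_T^{2/3}=u(T).\qedhere
\]
\end{proof}

\subsection{The perturbed triangle}

Assume that the figure is a cross. By Lemmas~\ref{lem:pair} and~\ref{lem:column}(c), $r_{12}$ and the
three distances in $T$ are $\approx1$. Hence $w_{12}\approx z_{jk}\approx R^{-1}$. The two centers of
mass are $O(R^{-2})$, so $w_i,z_j\preceq R^{-1}$ for $i\in A$ and $j\in T$. Consequently,
\begin{equation}\label{eq:crossed}
z_{ij}=z_i\bigl(1+O(R^{-2})\bigr),\qquad w_{ij}=-w_j\bigl(1+O(R^{-2})\bigr),\qquad
\frac{z_1}{z_2}=-\frac{m_2}{m_1}+O(R^{-3}).
\end{equation}
Put
\[
x_j=w_5z_j,\qquad y_j=\frac{w_j}{w_5},\qquad\phi_j=\frac{m_1}{r_{1j}}+\frac{m_2}{r_{2j}}.
\]
Then $r_{jk}^2=x_{jk}y_{jk}$, $y_5=1$ and $\sum m_jy_j\preceq R^{-3}$. The vectors $x$ and $y$ are
bounded, their limits lie in the plane $\sum m_j\xi_j=0$, and the $y_j^0$ are distinct and nonzero. By
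\eqref{eq:ZW} and \eqref{eq:crossed}, the equations of the bodies in $T$ and the torque identity
\eqref{eq:torque} for $A$ become
\begin{equation}\label{eq:perturbed}
x_j-(Lx)_j=\frac{\phi_j}{y_j}+O(R^{-3}),\qquad y-Ly\preceq R^{-3},\qquad
\sum m_j\phi_j\preceq R^{-3}.
\end{equation}

In the limit, $L^0x^0=x^0$ and $L^0y^0=y^0$. Suppose that $x^0$ and $y^0$ are independent. Then $L^0$
is the identity on the plane $\sum m_j\xi_j=0$ and vanishes on constant vectors, so
$\delta_{jk}^0=1/m_T$ for all three pairs. This gives $|I_T^0|\le u(T)$, contrary to
Lemma~\ref{lem:pair}. Hence $x^0=\mu y^0$ with $\mu\ne0$, and $I_T^0=\mu\sum m_j(y_j^0)^2$.

\begin{proof}[Proof of Proposition~\ref{prop:cross}]
It suffices to show that the limiting triangle satisfies (a) or (b) of Lemma~\ref{lem:triangle},
since that lemma then contradicts Lemma~\ref{lem:pair}.

By \eqref{eq:crossed}, $r_{1j}/r_{2j}=\pm\ii\sqrt{m_2/m_1}+O(R^{-2})$. With
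$\kappa=(m_1+\ii m_2\sqrt{m_2/m_1})^2\ne0$, it follows that
\[
-z_1w_j\phi_j^2=\kappa_j+O(R^{-2}),\qquad\kappa_j\in\{\kappa,\bar\kappa\}.
\]
In particular $\phi_j\approx R^{-1}$. Let $v_j=\lim\phi_j/(\phi_5y_j)$, so that $v_5=1$. Then
\[
v_j^2(y_j^0)^3=\frac{\kappa_j}{\kappa_5},\qquad
\frac{\phi_j}{\phi_5}=v_jy_j^0\Bigl(\frac{y_j}{y_j^0}\Bigr)^{-1/2}+O(R^{-2}),
\]
where the square root tends to 1. The last relation of \eqref{eq:perturbed} now reads
\begin{equation}\label{eq:constraint}
\sum m_jv_jy_j^0\Bigl(\frac{y_j}{y_j^0}\Bigr)^{-1/2}\preceq R^{-2}.
\end{equation}
Its limit is $\sum m_jv_jy_j^0=0$.

\emph{The case $v_3=v_4$.} Comparison with $\sum m_jy_j^0=0$ gives $v_3=v_4=v_5=1$. So
$(y_j^0)^3=\kappa_j/\kappa_5$. These three numbers have modulus one and take at most two values, so
(a) holds.

\emph{The case $v_3\ne v_4$.} Write $x'=x-x^0$ and $y'=y-y^0$. We have $y_5'=0$ and
$m_4y_4'=-m_3y_3'+O(R^{-3})$. Expanding \eqref{eq:constraint} gives
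\[
m_3(v_3-v_4)y_3'=O\bigl((y_3')^2\bigr)+O(R^{-2}),
\]
and hence $y'\preceq R^{-2}$. Let $\eta\to0$ be a largest one among the differences $x'_{jk}$. From
$r_{jk}^2=x_{jk}y_{jk}$ we get
\begin{equation}\label{eq:delta}
\delta_{jk}=\delta_{jk}^0\Bigl(1-\frac{3x'_{jk}}{2\mu y_{jk}^0}\Bigr)+O(\eta^2)+O(R^{-2}).
\end{equation}
The quantity $(x-Lx)_3-(x-Lx)_4$ is a polynomial in the $x_{jk}$ and $\delta_{jk}$ that vanishes in
the limit, so it is $O(\eta)+O(R^{-2})$. By \eqref{eq:perturbed} it is equivalent to
$(v_3-v_4)\phi_5\approx R^{-1}$. Thus $\eta\succeq R^{-1}$. Substituting \eqref{eq:delta} in the second
relation of \eqref{eq:perturbed} now gives $L^0x'\prec\eta$. So $L^0$ annihilates the nonconstant
vector with entries $\lim x'_{j5}/\eta$. It also annihilates the constant vectors and fixes $y^0$.
Hence it has rank one, and (b) holds.
\end{proof}

\section{Completion of the proof}\label{sec:end}

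\begin{proof}[Proof of Theorem~\ref{thm:main}]
A physical point that is not isolated yields a singular germ by Lemma~\ref{lem:germ}. By
Proposition~\ref{prop:figures}, the figure of this germ is a rectangle, a butterfly or a cross.
Propositions~\ref{prop:rectangle}, \ref{prop:butterfly} and~\ref{prop:cross} rule out all three. So
every physical point is isolated, and is by itself an irreducible component of $\mathcal V$. There
are only finitely many components, and every central configuration is similar to the configuration
of a physical point.
\end{proof}

The physical hypothesis entered only through the fact that $U_0$ is real and at least $E$. Some such
hypothesis is necessary: a change of signs in the continuum of Roberts \cite{Roberts} produces a curve
in $\mathcal V$ for masses proportional to $(4,4,4,4,1)$ \cite[pp.~543--544]{AK}.

\end{document}
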